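\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Pf}{\operatorname{Pf}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Four-term relations for Lagrangian subspaces]{Four-term relations for Lagrangian subspaces over finite fields and over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
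\keywords{Ribbon graph, four-term relation, Lagrangian subspace, weight system}

\begin{document}
\maketitle

\begin{abstract}
Kleptsyn and Smirnov built a bialgebra from Lagrangian subspaces over $\FF_2$ modulo four-term relations, and asked what should replace it over $\FF_p$ and over $\ZZ$. We construct such a bialgebra over every field and over $\ZZ$, both for a quadratic and for a symplectic form. Over every finite field with at least three elements we give a basis for it. Over $\ZZ$ we describe the subbialgebra spanned by integer matrices, which receives chord diagrams. Its primitive elements are accounted for by Smith normal forms, by Lando's bialgebra of graphs, and in each degree by a finite-dimensional space of regular graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

Finite type invariants of knots are governed by functions on chord diagrams that satisfy the four-term relation. Lando \cite{La} observed that this relation makes sense for arbitrary graphs, regarded as intersection matrices over $\FF_2$, and that the quotient is a bialgebra. For links, chord diagrams are replaced by ribbon graphs. Kleptsyn and Smirnov \cite{KS} replaced intersection matrices by Lagrangian subspaces of $\FF_2^{2n}$, and proved that these also form a bialgebra modulo four-term relations. Zhukov \cite{Zh} identified it with the bialgebra of binary delta-matroids of \cite{LZ}. For framed graphs, Karev \cite{Ka} presented the primitive elements by generators and relations.

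All of this takes place over $\FF_2$. The last problem in \cite[\S4.5]{KS} asks for the right four-term relations over $\FF_p$ or $\ZZ$, and for the bialgebra that they define. We have found no later work on this problem, and it is the subject of the present paper.

Outside characteristic two one has to choose a form. An oriented ribbon graph gives a subspace that is Lagrangian for a \emph{quadratic} form. For such subspaces the two Vassiliev moves commute, while for a symplectic form they do not. We extend the bialgebra theorem of \cite{KS} to both forms, over any field and over $\ZZ$ (Theorem~\ref{t:bialg}).

Our first main result computes this bialgebra over $\FF_q$ for all $q\ge3$ (Theorem~\ref{t:finite}). When the moves commute, it has a basis indexed by orbits of groups $SL_{n_1}\times\dots\times SL_{n_s}$, taken up to signed permutations. For the symplectic form and odd $q$ the relations degenerate: they just say that the first move acts trivially. So the quadratic form gives the right analogue. The resulting version of Lando's bialgebra is a polynomial algebra with an explicit number of generators in each degree. On knots it yields exactly the algebra generated by the HOMFLYPT weight systems.

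Our second main result concerns integer matrices (Theorem~\ref{t:Z}). Modulo decomposable elements, every function satisfying the four-term relation is a sum of a function of the Smith normal form, a 4-invariant of graphs, and a polynomial. We find all linear relations between these three kinds of functions. In each degree the polynomials add only a finite-dimensional space, which we present by generators and relations.

Over $\ZZ$ two things remain open. We do not know whether this finite-dimensional space is always zero. We also do not determine the part of the bialgebra spanned by subspaces that are not given by integer matrices.

Several ingredients come from earlier work. The orthogonal Lagrangian subspace of an oriented map is due to Booth, Borovik, Gelfand and Stone \cite{BBGS,BBG}. Signed intersection matrices and the stronger two-term relation appear in \cite{BG}; see also \cite{Me}. Lemma~\ref{l:prim} adapts an argument of \cite{Ka}. Over $\FF_2$, the legal slides of Section~\ref{s:frames} are the moves studied by Brown and Humphries \cite{BH} and Seven \cite{Se}.

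\subsection*{Plan of the paper}
Section~\ref{s:L} introduces the moves and relates them to ribbon graphs, and Section~\ref{s:bialg} constructs the bialgebras. Section~\ref{s:frames} proves a connectivity lemma for bases, on which both main results rest. Finite fields are treated in Section~\ref{s:finite} and the integers in Section~\ref{s:Z}. Section~\ref{s:misc} collects remarks and open questions. Linear combinations have complex coefficients throughout.

\section{$L$-spaces and Vassiliev moves}\label{s:L}

\subsection{Lagrangian subspaces}
Let $R$ be a field or $\ZZ$, and let $F$ be its field of fractions. Let $E=F^n$, with basis $e_1,\dots,e_n$ and dual basis $f_1,\dots,f_n$. Write $E_I$ for the span of the $e_i$ with $i\in I$.

The space $E\oplus E^*$ carries the quadratic form $\xi(w)$ and the symplectic form $\xi'(w)-\xi(w')$. An $n$-dimensional subspace on which the first (respectively, second) form vanishes is called \emph{Lagrangian of orthogonal} (respectively, \emph{symplectic}) \emph{type}. For $R=\ZZ$ these subspaces correspond to Lagrangian direct summands of $\ZZ^{2n}$.

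For $W\subset E$, let $\cB(W)$ be the space of alternating bilinear forms on $W$ in the orthogonal type, and of symmetric ones in the symplectic type. Every Lagrangian subspace can be written uniquely as
\[
L(W,\omega)=\{w+\xi\mid w\in W,\ \xi|_W=\omega(w,\cdot)\},\qquad \omega\in\cB(W).
\]
Put $\varepsilon=-1$ in the orthogonal type and $\varepsilon=1$ in the symplectic type. For $\xi,\eta\in E^*$, put $\xi\eta=\xi\otimes\eta+\varepsilon\,\eta\otimes\xi$. The group $GL(E)$ acts on the pairs $(W,\omega)$, and so does its subgroup $B_n$ of signed permutations.

\subsection{Vassiliev moves}
\begin{definition}
For $i\ne j$ and $a,b\in R$, the \emph{first} and \emph{second Vassiliev moves} are
\[
T_1^{ij}(a)L(W,\omega)=L(W,\omega+a f_if_j|_W),\qquad
T_2^{ij}(b)L(W,\omega)=L(gW,g\omega),
\]
where $g$ sends $e_i$ to $e_i+be_j$ and fixes the other basis vectors. A \emph{four-term element} is a formal combination
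\[
(1-T_1^{ij}(a))(1-T_2^{ij}(b))L.
\]
\end{definition}

Over $\FF_2$ these are the moves of \cite{KS}. (We take the first move in the form derived in the proof there, which changes the $(i,j)$ entry of the intersection matrix. In the displayed formula of \cite{KS} the letters $e$ and $f$ are interchanged.) In odd characteristic signs are needed: the substitution $e_i\mapsto e_i+e_j$, $f_j\mapsto f_j+f_i$ preserves neither form.

We have $g(f_if_j)=f_if_j-b(1+\varepsilon)f_i\otimes f_i$. Hence the moves commute when $1+\varepsilon=0$ in $F$, that is, in the orthogonal type and in characteristic two. We call this the \emph{commuting case}. In that case, for $R=\FF_p$ or $\ZZ$, the elements with any fixed $a,b\in\{1,-1\}$ already span all four-term elements.

\subsection{Oriented ribbon graphs}
Let $G$ be a ribbon graph whose surface is oriented. Number and direct its edges. Then $W=H_1(G;F)$ is a subspace of $E$, and it carries the alternating intersection form $\omega$. Put $L(G)=L(W,\omega)$. Its $B_n$-orbit does not depend on the choices made.

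For $F=\FF_2$ this is the $L$-space of \cite{KS}. Indeed, the $e$-coordinates of a curve there record its class $w$, and the sum of its $f$-coordinates along a cycle $w'$ is $\omega(w,w')$.

\begin{proposition}
The map $G\mapsto L(G)$ takes four-term elements of oriented ribbon graphs to four-term elements of orthogonal type.
\end{proposition}

\begin{proof}
Let $G_1$ and $G_2$ differ by an exchange of two neighbouring ends of the edges $i$ and $j$. Let $G_k'$ be obtained from $G_k$ by sliding this end of $i$ along $j$. The four-term element is $G_1-G_2-G_1'+G_2'$.

The exchange preserves $W$. It makes the strands running along $i$ cross those running along $j$, so it changes $\omega(w,w')$ by $\pm(w_iw'_j-w_jw'_i)$. Thus $L(G_2)=T_1^{ij}(a)L(G_1)$ with $a=\pm1$.

A slide preserves the oriented surface, and replaces the coordinate $w_j$ of a cycle by $w_j+bw_i$. The sign $b=\pm1$ depends only on which ends of $i$ and $j$ are involved. So $L(G'_k)=T_2^{ij}(b)L(G_k)$ for both $k$. Since the moves commute, the claim follows.
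\end{proof}

\section{Bialgebra structures}\label{s:bialg}

\subsection{The four-bialgebra of $L$-spaces}
Fix $R$ and a type. Let $\cL_n$ be spanned by the $B_n$-orbits of Lagrangian subspaces, and let $\cK_n=\cK_n(R)$ be its quotient by the four-term elements. The product is the direct sum. The coproduct is
\[
\Delta L=\sum_{I\subset\{1,\dots,n\}}L|_I\otimes L|_{I^c},\qquad
L(W,\omega)|_I=L(W\cap E_I,\omega|_{W\cap E_I}).
\]
This restriction is the reduction used in \cite{KS}.

\begin{theorem}\label{t:bialg}
For both types and every $R$, these operations make $\cL=\bigoplus\cL_n$ and $\cK=\bigoplus\cK_n$ into graded commutative and cocommutative bialgebras.
\end{theorem}

\begin{proof}
Restriction is transitive and is compatible with direct sums and signed permutations. This gives the axioms for $\cL$. The four-term elements clearly span an ideal.

Consider the term indexed by $I$ in the coproduct of a four-term element. If $I$ separates $i$ from $j$, then $f_if_j$ vanishes on $E_I$ and on $E_{I^c}$. The first move then changes neither restriction, and the term is zero. If $i,j\in I$, both moves commute with restriction to $I$ and leave the restriction to $I^c$ unchanged. The term is then a four-term element tensored with $L|_{I^c}$. The case $i,j\in I^c$ is symmetric. So the ideal is also a coideal.
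\end{proof}

\subsection{The four-bialgebra of matrices}
In the orthogonal type, consider the subspaces $L(E,A)$, where $A$ is an alternating matrix with entries in $R$. This set and its complement are preserved by the moves. So it spans a subbialgebra $\cF(R)\subset\cK(R)$, whose only relations are its own four-term elements. It receives chord diagrams, and $\cF(\FF_2)$ is Lando's 4-bialgebra of graphs.

By the Milnor--Moore theorem \cite{MM}, $\cF(R)$ is the symmetric algebra on its space of primitive elements $\bigoplus P_n(R)$.

Put $V=\bigoplus Rf_i$, and identify the alternating matrices with $\Lambda=\Lambda^2V$. Then $\cF_n(R)$ is a quotient of the group algebra $M=\CC[\Lambda]$. For a pair $e=ij$, let $\mathfrak a_e$ be the augmentation ideal of $\CC[R\,f_i\wedge f_j]$. Then
\[
M=\bigotimes_e(\CC\oplus\mathfrak a_e)=\bigoplus_G M_G,\qquad M_G=\bigotimes_{e\in G}\mathfrak a_e,
\]
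where $G$ runs over the simple graphs on $\{1,\dots,n\}$. Let $J\subset M$ be the ideal $\bigoplus_{G\text{ connected}}M_G$.

\begin{lemma}\label{l:prim}
The space $P_n(R)$ is the image of $J$.
\end{lemma}

\begin{proof}
The term of the coproduct indexed by $I$ applies the augmentation to every factor $e$ joining $I$ to $I^c$. Hence $M_G$ consists of primitive elements if $G$ is connected. If $G$ is disconnected, $M_G$ consists of sums of products. Finally, $P_n(R)$ meets the span of the products only in zero.
\end{proof}

\section{Connected frames}\label{s:frames}

Let $V=R^n$ with $n\geq 2$, and let $H\colon V\times V\to C$ be an alternating bilinear form with values in an $R$-module $C$. A \emph{frame} is an ordered basis $x=(x_1,\dots,x_n)$. Its \emph{graph} joins $i$ and $j$ when $H(x_i,x_j)\ne0$.

A \emph{slide} replaces $x_j$ by $x_j+cx_i$, where $i\neq j$ and $c\in R$. It is \emph{legal} if $i$ and $j$ are adjacent. A legal slide preserves the partition of the graph into components. We shall also use the following evident fact:
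\begin{equation}\label{e:merge}
\parbox{0.82\textwidth}{if $i$ is not isolated and $j$ lies in another component, then the slide $x_j\mapsto x_j\pm x_i$ merges these two components.}
\end{equation}
In particular, connected frames of any prescribed unit determinant exist when $H\ne0$.

\begin{lemma}\label{l:frames}
\textup{(a)} Suppose that $R$ is a field with at least three elements and $H\ne0$, or that $R=\ZZ$ and $2H\ne0$. Then any two connected frames with the same determinant are joined by legal slides.

\textup{(b)} If $R=\FF_2$, any two connected frames are joined by slides passing only through connected frames.
\end{lemma}

\begin{proof}
Call $c\in C$ \emph{good} if $c\ne0$ when $R$ is a field, and if $2c\ne0$ when $R=\ZZ$. The elements that are not good form a submodule. A \emph{monomial change} reorders a frame and multiplies its vectors by units. Call two connected frames \emph{equivalent} if they are joined by monomial changes and by the slides permitted in the statement.

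Legal slides can apply any element of $SL_2(R)$ to two adjacent vectors. In particular they give $(x_j,-x_i)$ and $(\lambda x_i,\lambda^{-1}x_j)$. For a connected frame these operations generate all monomial changes of determinant one. So it suffices to show that all connected frames are equivalent.

A \emph{$u$-star} is a frame containing $u$ in which all other vectors are adjacent to $u$. Write $\alpha=H(u,\cdot)$.

\emph{Step 1. A connected frame containing $u$ is equivalent to a $u$-star.} Take a vector at distance two from $u$, and add to it a common neighbour. This legal slide increases the number of neighbours of $u$. Repeat.

\emph{Step 2. A slide $x_j\mapsto x_j+bx_l$ with $x_j\ne u$ between two $u$-stars is a composition of legal slides.} Suppose that it is not legal itself. Then add $u$ to $x_j$, add $bx_l$, and subtract $u$. All three slides are legal.

\emph{Step 3. If $\alpha(v)$ is good, all $u$-stars containing $v$ are equivalent.} The other $n-2$ vectors of such a star project to a basis of $V/\langle u,v\rangle$. Every basis arises in this way, since we may add $v$ to the lifts where necessary. Stars with the same projection are equivalent by Step 2. It remains to lift a slide $\bar x_j\mapsto\bar x_j+b\bar x_l$.

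In case (a), $c\alpha(v)$ takes at least three values as $c$ runs over $R$. So we can choose $c$ with $\alpha(x_j+cv)\ne0$ and $\alpha(x_j+cv+bx_l)\ne0$, and apply Step 2.

In case (b), add $u$ to $x_j$ if necessary, to make it adjacent to $x_l$. Then add $x_l$, which is legal, and finally add $v$. The result is again a $u$-star, so this last slide joins connected frames.

Call a member $u$ of a frame \emph{good} if $H(u,\cdot)$ takes a good value.

\emph{Step 4. If $u$ is good, all $u$-stars are equivalent.} Any frame $x$ containing $u$, connected or not, contains a vector $v$ with $\alpha(v)$ good. Let $c(x)$ be the class of the $u$-stars containing $v$. It does not depend on $v$. Indeed, adding $v$ to the vectors of $x$ other than $u$ and its neighbours gives a $u$-star that contains every possible choice of $v$.

Frames containing $u$ are related by monomial changes and by slides $x_j\mapsto x_j+bx_l$ with $x_j\ne u$ and $b$ a unit. Monomial changes preserve $c(x)$. So does such a slide, if we can choose $v\ne x_j$. Otherwise $v=x_j$ and $v'=x_j+bx_l$ both have good values of $\alpha$. If $x_l=u$, a legal slide takes a star containing $v$ to a star containing $v'$. If $x_l\ne u$, then $u,v,v'$ belong to one frame. Thus $c(x)$ is constant, and each $u$-star $x$ lies in $c(x)$.

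\emph{Step 5.} By Steps 1 and 4, the connected frames containing a good vector $u$ lie in a single class $c_u$. Suppose that good vectors $u,u'$ belong to one frame. Neither is isolated, so each component not containing $u$ has a vector different from $u'$. Adding $u$ to one such vector in each of these components gives, by \eqref{e:merge}, a connected frame containing $u$ and $u'$. Hence $c_u=c_{u'}$.

Every frame contains at least two good vectors, and a slide or a rescaling changes only one vector. Therefore $c_u$ is the same for all good vectors of all frames.
\end{proof}

\section{The four-bialgebra over a finite field}\label{s:finite}

\subsection{A basis}
Let $R=\FF_q$. Consider pairs $(W,H)$ with $W\subset E$ and $H\in\cB(W)^*$. In the orthogonal type, $H$ is simply a bivector in $\Lambda^2W$. Such a pair defines a bilinear form $H(\xi,\eta)=H(\xi\eta|_W)$ on $E^*$, which is alternating in the commuting case. Put $H_{ij}=H(f_i,f_j)$.

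\begin{definition}
A \emph{block datum} is a pair $(W,H)$ together with a partition $\pi$ of $\{1,\dots,n\}$ such that
\begin{itemize}
\item $H_{ij}=0$ whenever $i$ and $j$ lie in different blocks;
\item the form $H$ is nonzero on each block with at least two elements.
\end{itemize}
Block data are considered up to the equivalence generated by $B_n$ and by the groups $SL_\pi=\prod_{I\in\pi}SL(E_I)$.
\end{definition}

\begin{theorem}\label{t:finite}
Let $q\ge3$.

\textup{(a)} In the orthogonal type, and in the symplectic type with $q$ even, $\cK_n(\FF_q)$ has a basis indexed by the equivalence classes of block data.

\textup{(b)} In the symplectic type with $q$ odd, the four-term relations are equivalent to the relations $T_1^{ij}(a)L=L$. A basis of $\cK_n(\FF_q)$ is indexed by the $B_n$-orbits of pairs $(W,H)$ with diagonal matrix $(H_{ij})$.
\end{theorem}

\begin{proof}
Fix a nontrivial character $\psi\colon\FF_q\to\CC^*$. The vectors
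\[
[W,H]=\sum_{\omega\in\cB(W)}\psi(-H(\omega))\,L(W,\omega)
\]
form a basis of the span of all Lagrangian subspaces. The move $T_1^{ij}(a)$ multiplies $[W,H]$ by $\psi(aH_{ij})$. An element $g\in GL(E)$ takes it to $[gW,gH]$, and the matrix of $gH$ is the matrix of $H$ in the frame $(g^*f_1,\dots,g^*f_n)$.

For the move $T_2^{ij}(b)$ this frame is given by the slide $f_j\mapsto f_j+bf_i$. So the four-term elements are spanned by
\begin{equation}\label{e:fourier}
(1-\psi(aH_{ij}))[W,H]-(1-\psi(aH_{ij}+abH_{ii}))[gW,gH].
\end{equation}

(a) Here $H_{ii}=0$. The relations say exactly that $[W,H]=[gW,gH]$ when the slide is legal. Hence $\cK_n$ has a basis indexed by the classes of pairs $(W,H)$ under $B_n$ and legal slides.

Attach to a pair the partition $\pi$ into components of its graph. This maps these classes to classes of block data. The map is onto, by \eqref{e:merge} applied in each block.

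Suppose that two pairs give equivalent block data. After a signed permutation they have the same partition $\pi$ and differ by some $g\in SL_\pi$. For each block $I$ with $|I|\ge2$, the frames $(f_i)_{i\in I}$ and $(g^*f_i)_{i\in I}$ are connected and have the same determinant. Lemma~\ref{l:frames}(a) joins them by legal slides. Since $g$ is determined by the frame $g^*f$, the product of the corresponding moves is $g$. So the map is injective.

(b) Let $H_{ij}\ne0$ with $i\neq j$. If $H_{ii}\ne0$, take $b=-H_{ij}/H_{ii}$. Then \eqref{e:fourier} gives $[W,H]=0$ in the quotient. The case $H_{jj}\ne0$ is symmetric. If $H_{ii}=H_{jj}=0$, take $b=1$. Then $[W,H]=[gW,gH]$, where $(gH)_{ij}\neq0$ and $(gH)_{jj}=2H_{ij}\ne0$, so again $[W,H]=0$.

Thus the relations kill all $[W,H]$ with nondiagonal matrix. These vectors span the sum of the images of the operators $1-T_1^{ij}(a)$, and that sum contains all four-term elements.
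\end{proof}

\begin{example}
Take $q=3$ and the orthogonal type. Then $\dim\cK_n=2,5,12$ for $n=1,2,3$. For $n=3$ there are eight classes of subspaces $W$ with $H=0$. Each of the shapes $2+1$ and $3$ contributes two more classes, with $\dim W=2$ and $\dim W=3$.
\end{example}

\begin{corollary}
For fixed $q\geq3$ and either type, $\dim\cK_n(\FF_q)=q^{n^2/4+O(n\log n)}$.
\end{corollary}

\begin{proof}
The space $E$ has $q^{n^2/4+O(n)}$ subspaces. Taking $H=0$ and dividing by $|B_n|$ gives the lower bound. There are at most $n^n$ partitions $\pi$. Under $SL_\pi$, an alternating form on the blocks has at most $(n+q)^n$ normal forms. In the symplectic type the values $H(f_i\otimes f_i|_W)$ contribute at most a further factor $q^n$. This gives the upper bound.
\end{proof}

\subsection{Matrices and knots}
\begin{corollary}\label{c:matrices}
For $q\ge3$, the polynomial algebra $\cF(\FF_q)$ has one generator in degree one. In degree $n\ge2$ the number of generators is
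\[
\dim P_n(\FF_q)=\begin{cases}(n-1)/2,& n\text{ odd},\\ n/2-1+|\FF_q^*/\{\pm1\}|,& n\text{ even}.\end{cases}
\]
The weight systems on chord diagrams obtained from $\cF(\FF_q)$ form the algebra generated by the functions of the genus.
\end{corollary}

\begin{proof}
The ideal $J$ is spanned by the vectors $[E,H]$ with connected graph. By Lemma~\ref{l:prim} and Theorem~\ref{t:finite}, a basis of $P_n$ is indexed by the nonzero alternating forms up to changes of basis of determinant $\pm1$. A degenerate form is classified by its rank, and a nondegenerate one by its Pfaffian up to sign. This gives the formula.

It also follows that each functional on $P_n$ is the restriction of a function of $A$ invariant under these changes of basis. Such functions therefore generate the graded dual of $\cF(\FF_q)$. The integer matrix of a chord diagram of genus $g$ is $GL_n(\ZZ)$-equivalent to the sum of $g$ standard symplectic planes and a zero form. So on chord diagrams these functions are exactly the functions of the genus.
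\end{proof}

The functions of the genus are spanned by the coefficients of the HOMFLYPT weight system, which comes from the standard representation of $\mathfrak{gl}_N$; see \cite{CDM}.

\section{The four-bialgebra of integer matrices}\label{s:Z}

\subsection{Statement of the result}
Now let $R=\ZZ$. There are no relations for $n\le2$, so we assume $n\ge3$. Put $\Gamma=SL(V)$. Let $\sigma_{ij}\in\Gamma$ send $f_j$ to $f_j+f_i$, and let $t_{ij}=[f_i\wedge f_j]-1\in M$.

We identify functions on $\Lambda$ with functionals on $M$. A \emph{4-invariant} is a functional $\varphi$ such that
\[
\varphi(\sigma_{ij}m)=\varphi(m)\quad\text{for all $i\neq j$ and all } m\in t_{ij}M.
\]
The dual of $\cF_n(\ZZ)$ is the space of $B_n$-invariant 4-invariants.

There are three sources of 4-invariants. The first consists of the $\Gamma$-invariant functions. The second consists of the 4-invariants that depend only on $A$ modulo $2$. The third consists of polynomials, as follows.

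Let $S=\operatorname{Sym}(\Lambda\otimes\CC)=\CC[h_{ij}]$, where $h_{ij}=-h_{ji}$ corresponds to $f_i\wedge f_j$. We view a monomial as a multigraph on $\{1,\dots,n\}$. Let $D_{ij}$ be the derivation of $S$ with $\exp D_{ij}=\sigma_{ij}$. It takes a monomial to the sum of all ways of moving one end of an edge from $j$ to $i$, where a loop counts as zero.

\begin{definition}
For even $d\geq2$, let $\cR_{n,d}$ be the span of the connected $d$-regular monomials, modulo renumbering of the vertices and modulo the elements $D_{ij}m$. Here $m$ is a connected monomial divisible by $h_{ij}$, with degree $d-1$ at $i$, degree $d+1$ at $j$, and degree $d$ elsewhere.
\end{definition}

A functional $\phi$ on $S$ that vanishes in high degrees is the same thing as a polynomial $p(A)=\phi(e^A)$, where $A=\sum_{i<j}A_{ij}h_{ij}$. Take a functional on $\cR_{n,d}$ and extend it by zero to all other monomials. It kills $D_{ij}(h_{ij}S)$, because $D_{ij}$ preserves the components of a monomial divisible by $h_{ij}$. The corresponding polynomial is therefore a $B_n$-invariant 4-invariant.

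For even $n$, the polynomial $\Pf^d$ defines a functional on $\cR_{n,d}$. This functional is nonzero: the $n$-cycle whose edges have alternating multiplicities $d-1$ and $1$ occurs in $\Pf^d$ with coefficient $\pm d$. Let $\cR^0_{n,d}$ be its kernel. For odd $n$, put $\cR^0_{n,d}=\cR_{n,d}$.

Finally, let $\Sigma_n(R)$ be the space of linear combinations of $GL_n(R)$-classes of alternating matrices whose coefficients sum to zero. Over $\ZZ$ the classes are the Smith normal forms, and over $\FF_2$ they are the ranks.

\begin{theorem}\label{t:Z}
For $n\ge3$ there is an exact sequence
\[
0\to Q_n\to P_n(\ZZ)\to\Sigma_n(\ZZ)\oplus P_n(\FF_2)\to\Sigma_n(\FF_2)\to0,
\]
where
\[
Q_n\cong\bigoplus_{d=4,6,8,\dots}\cR^0_{n,d}.
\]
The middle map takes a matrix to its class and to its reduction modulo $2$. The last map is the difference of the two natural maps. The space $Q_n$ is finite-dimensional.
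\end{theorem}

The Fourier transform no longer diagonalizes the first move, so we use localization instead.

\subsection{Reduction to characters of order two}
The maximal ideals of the Laurent polynomial ring $M$ correspond to characters $\chi\colon\Lambda\to\CC^*$. These are alternating forms on $V$ with values in the $\ZZ$-module $\CC^*$, so Section~\ref{s:frames} applies to them. Let $X$ be the finite set of characters with $\chi^2=1$. Let $\fd\subset M$ be its ideal, which is $\Gamma$-stable.

The ideal $J$ is generated by the products $\prod_{e\in T}t_e$ over all spanning trees $T$ on $\{1,\dots,n\}$. Let $J^{ij}\subset J\cap t_{ij}M$ be generated by the trees containing $ij$. Contracting that edge shows that $J^{ij}$ is a sum of products of the ideals $(t_{ij})$, $(t_{ik},t_{jk})$ and $(t_{kl})$, where $k,l\notin\{i,j\}$. Each of these is $\sigma_{ij}$-stable, so $\sigma_{ij}J^{ij}=J^{ij}$.

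For a frame $x=gf$ with $g\in\Gamma$, put $J_x=gJ$ and $J_x^{ij}=gJ^{ij}$. If $x'=g\sigma_{ij}f$, then $J^{ij}_x=J^{ij}_{x'}$. Let $N$ be the quotient of $\bigoplus_xJ_x$ obtained by identifying the two copies of this ideal, for all $x,i,j$.

Then $N$ is an $M$-module with a compatible action of $\Gamma$. The inclusions $J_x\subset M$ define an equivariant map $\rho\colon N\to M$, with image $\fc=\sum_g gJ$.

\begin{lemma}\label{l:local}
The map $\rho$ becomes an isomorphism after localization at any $\chi\notin X$.
\end{lemma}

\begin{proof}
The element $[x_i\wedge x_j]-1$ is invertible at $\chi$ exactly when $ij$ is an edge of the graph of $x$ for the form $\chi$. If $x$ is connected, it follows that $(J_x)_\chi=M_\chi$, and that $(J^{ij}_x)_\chi=M_\chi$ for each edge $ij$. By Lemma~\ref{l:frames}(a), all connected frames give one and the same map $\iota\colon M_\chi\to N_\chi$. Clearly $\rho\iota$ is the identity.

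We show that the image of each $(J_x)_\chi$ lies in the image of $\iota$, by induction on the number of components of $x$. Let $x$ be disconnected. Since $\chi\ne1$, it has a component $I$ with $|I|\ge2$. Every spanning tree has an edge leaving $I$, so
\begin{equation}\label{e:cut}
J_x=\sum_{i\in I,\ j\notin I}J_x^{ij}.
\end{equation}
In $N$, each summand is identified with a submodule of some $J_{x'}$. By \eqref{e:merge}, $x'$ has fewer components than $x$.
\end{proof}

We need the following case of Margulis' vanishing theorem \cite[Ch.~IX]{Ma}; see also \cite[Theorem~1]{St}. \emph{For $n\ge3$, one has $H^1(SL_n(\ZZ),U)=0$ for every finite-dimensional real or complex representation $U$.}

\begin{proposition}\label{p:generic}
There is an integer $k=k(n)$ such that every 4-invariant agrees on $\fd^kJ$ with a $\Gamma$-invariant functional on $M$.
\end{proposition}

\begin{proof}
Since $M$ is Noetherian, there is a finitely generated submodule $N_0\subset N$ that contains the image of $J_f$ and satisfies $\rho(N_0)=\fc$. Put $N_1=N_0+\sum_{i\ne j}\sigma_{ij}N_0$.

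By Lemma~\ref{l:local}, the finitely generated module $N_1\cap\ker\rho$ is supported on $X$. It is therefore killed by a power of $\fd$. By the Artin--Rees lemma, $\rho$ is injective on $\fd^kN_1$ for some $k$.

The submodules $\fd^kN_0$ and $\sigma_{ij}(\fd^kN_0)$ of $\fd^kN_1$ have the same image $\mathfrak e=\fd^k\fc$. Hence they coincide. Thus $\fd^kN_0$ is $\Gamma$-stable, and $\rho$ maps it isomorphically onto $\mathfrak e$.

A 4-invariant $\varphi$ defines a $\Gamma$-invariant functional on $N$, whose value on $gm\in J_{gf}$ is $\varphi(m)$. The four-term relation is precisely what makes this compatible with the identifications. We obtain a $\Gamma$-invariant functional on $\mathfrak e$ that agrees with $\varphi$ on $\fd^kJ$.

By Lemma~\ref{l:local}, the zero set of $\mathfrak e$ lies in $X$, so $M/\mathfrak e$ is finite-dimensional. The obstruction to extending our functional invariantly to $M$ lies in $H^1(\Gamma,(M/\mathfrak e)^*)$, which is zero.
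\end{proof}

\subsection{Local components}
For $\chi\in X$, the map $[A]\mapsto\chi(A)e^A$ identifies the completion of $M$ at $\chi$ with $\widehat S=\CC[[h_{ij}]]$. By the graph of $\chi$ we mean its graph in the frame $f$. The element $t_{ij}$ becomes a unit if $ij$ is an edge of this graph, and a unit multiple of $h_{ij}$ otherwise. Let $\widehat J_\chi$ and $\widehat J^{ij}_\chi$ be the ideals of $\widehat S$ generated by $J$ and $J^{ij}$.

Suppose that a functional $\varphi$ vanishes on $\fd^kJ$ for some $k$. By the Chinese remainder theorem, $\varphi|_J$ is uniquely a sum of \emph{components} $\varphi_\chi$, $\chi\in X$. Each is a functional on $\widehat J_\chi$ that vanishes in high degrees. If $\varphi$ is a 4-invariant, the same decomposition of $J^{ij}/\fd^kJ^{ij}$ gives
\begin{equation}\label{e:comp}
\varphi_{\sigma_{ij}\chi}(\sigma_{ij}m)=\varphi_\chi(m),\qquad m\in\widehat J_\chi^{ij}.
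\end{equation}

Recall that the $SL_n(\CC)$-invariant polynomials on alternating matrices are the polynomials in $\Pf$. For odd $n$ they are constant.

\begin{proposition}\label{p:three}
On $J$, every $B_n$-invariant 4-invariant is a sum of a function of the Smith normal form, a 4-invariant of graphs, and finitely many polynomials coming from the spaces $\cR_{n,d}^*$.
\end{proposition}

\begin{proof}
We subtract 4-invariants of the three kinds from the given function $\varphi$, and restore $B_n$-invariance at the end. By Proposition~\ref{p:generic}, we may assume that $\varphi$ vanishes on $\fd^kJ$.

\emph{Connected characters.} Let $\chi\in X$ be connected. Then $\widehat J_\chi=\widehat S$, so $\varphi_\chi$ is given by a polynomial $p_\chi$.

If $ij$ is an edge, then $\widehat J^{ij}_\chi=\widehat S$, and \eqref{e:comp} gives $p_{\sigma_{ij}\chi}=\sigma_{ij}p_\chi$. Apply this twice and use $\sigma_{ij}^2\chi=\chi$. We find that $p_\chi$ is invariant under $\sigma_{ij}^2$, hence under the whole one-parameter subgroup $\exp(\CC D_{ij})$. As $ij$ runs over the edges of a connected graph, in both directions, these subgroups generate $SL_n(\CC)$. So $p_\chi$ is a polynomial in $\Pf$, and it is unchanged by legal slides.

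Suppose now that $ij$ is not an edge, and that $\sigma_{ij}\chi$ is also connected. Then $\widehat J_\chi^{ij}=h_{ij}\widehat S$. By \eqref{e:comp}, the difference $p_\chi-p_{\sigma_{ij}\chi}$ does not depend on $A_{ij}$. Being a polynomial in $\Pf$, it is constant.

By Lemma~\ref{l:frames}(b), the polynomial $r_\chi=p_\chi-p_\chi(0)$ therefore depends only on the $\Gamma$-orbit of $\chi$. Every nontrivial orbit in $X$ contains a connected character, so this defines $r_\chi$ for all $\chi\ne1$. Consider the functions
\[
\sum_{\chi\ne1}\chi\, r_\chi\qquad\text{and}\qquad\sum_{\chi\text{ connected}}p_\chi(0)\,\chi .
\]
The first is $\Gamma$-invariant. The second depends only on $A$ modulo $2$, and it is a 4-invariant because its coefficients are unchanged by legal slides. After subtracting both, we may assume that $\varphi_\chi=0$ for all connected $\chi$.

\emph{Other nontrivial characters.} Induction on the number of components, using \eqref{e:cut}, \eqref{e:comp} and \eqref{e:merge}, now gives $\varphi_\chi=0$ for all $\chi\ne1$.

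\emph{The trivial character.} The ideal $\widehat J_1$ is the closed span of the connected monomials. The ideal $\widehat J_1^{ij}$ is the closed span of those divisible by $h_{ij}$. Since $\sigma_{ij}=\exp D_{ij}$, equation \eqref{e:comp} says that $\varphi_1$ kills $D_{ij}\widehat J_1^{ij}$.

It also kills $D_{ji}\widehat J_1^{ij}$, and hence $[D_{ij},D_{ji}]\widehat J_1^{ij}$. This commutator multiplies a monomial by the difference of its degrees at $i$ and $j$. So $\varphi_1$ vanishes on every connected monomial that is not regular.

Finally, average the resulting decomposition over $B_n$. This preserves $J$ and each of the three kinds of functions. The $\Gamma$-invariant summand becomes $GL_n(\ZZ)$-invariant. Sign changes remove the $d$-regular terms with odd $d$, and the remaining terms define functionals on the spaces $\cR_{n,d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Z}]
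We prove that the dual sequence is exact. By Lemma~\ref{l:prim}, $P_n(\ZZ)^*$ is the space of restrictions to $J$ of $B_n$-invariant 4-invariants. Proposition~\ref{p:three} gives a spanning set, and we have to find the relations in it.

Suppose that $\varphi'+\varphi''+p=0$ on $J$. Here $\varphi'$ is $GL_n(\ZZ)$-invariant, $\varphi''$ is a 4-invariant of graphs, and $p$ comes from $\bigoplus_d\cR_{n,d}^*$. Then $\varphi'$ vanishes on $\fd^lJ$ for some $l$. By invariance it vanishes on $\fd^l\fc$, and hence on a power of $\fd$. So
\[
\varphi'=\sum_{\chi\in X}\chi\,p_\chi
\]
for unique polynomials $p_\chi$, which are permuted by $GL_n(\ZZ)$. In particular $p_1$ is a polynomial in $\Pf^2$.

Compare the components at $\chi=1$. We see that $p+p_1$ vanishes on all connected monomials. So each summand of $p$ is a multiple of the functional $\Pf^d$ on $\cR_{n,d}$. Conversely, these functionals come from $\Sigma_n(\ZZ)^*$. Therefore
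\[
P_n(\ZZ)^*\big/\bigl(\Sigma_n(\ZZ)^*+P_n(\FF_2)^*\bigr)\cong\bigoplus_{d=2,4,\dots}(\cR^0_{n,d})^*.
\]
By Proposition~\ref{p:generic} and averaging over $B_n$, the left side has dimension at most $\dim J/\fd^kJ$, which is finite.

The term $d=2$ vanishes. Indeed, $\cR_{n,2}$ is spanned by one cycle. For even $n$ the functional $\Pf^2$ is nonzero on it, and for odd $n$ a reflection changes its sign. This identifies $Q_n$.

Now suppose that $p=0$. Then $p_1$ is constant, because each $\Pf^d$ is nonzero on $\cR_{n,d}$. Comparing components at a connected $\chi$ shows that $p_\chi$ is constant. By invariance, all the $p_\chi$ are constant. Thus $\varphi'$ depends only on the rank of $A$ modulo $2$, and $\varphi''=-\varphi'$ on $P_n(\FF_2)$. This is exactness at $\Sigma_n(\ZZ)\oplus P_n(\FF_2)$. The last map is onto because $\Sigma_n(\ZZ)\to\Sigma_n(\FF_2)$ is onto.
\end{proof}

\section{Some remarks and open questions}\label{s:misc}

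The spaces $Q_3$ and $Q_4$ are zero. For $n=3$ the only $d$-regular monomial is a multiple of one of the relations. For $n=4$ the regular monomials are $(h_{12}h_{34})^a(h_{13}h_{24})^b(h_{14}h_{23})^c$. When $a\ge1$, a relation makes the monomials with exponents $(a,b+1,c)$ and $(a,b,c+1)$ proportional. Using renumbering as well, we get $\dim\cR_{4,d}=1$.

In general, the defining relation of $\cR_{n,d}$ is a diagrammatic form of the identity for Filippov's $(d-1)$-ary Lie algebras \cite{Fi} with an invariant metric. Theorem~\ref{t:Z} shows that $\cR^0_{n,d}=0$ when $d$ is large compared with $n$.

\begin{problem}
Is $\cR^0_{n,d}=0$ for all $n$ and all even $d\ge4$?
\end{problem}

A positive answer would mean that Smith normal forms and Lando's bialgebra account for all of $\cF(\ZZ)$.

The rest of $\cK(\ZZ)$ involves more. For $d=3$ the relation $D_{ij}m=0$ is the IHX relation. If renumbering acts with its sign, the cubic monomials become connected closed Jacobi diagrams. So each functional on such diagrams with $n$ vertices, modulo IHX, gives a polynomial 4-invariant $p$ on which $B_n$ acts by the determinant. This sign is the reason why $p$ does not appear in Theorem~\ref{t:Z}.

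Rational matrices can absorb the sign. Put $\eta(L(E,A))=\pm1$ if $3A$ is integral and $\Pf(3A)\equiv\pm1\pmod 3$, and put $\eta=0$ on all other Lagrangian subspaces. Both moves preserve $\eta$, and $B_n$ acts on it by the determinant. Hence $p\mapsto\eta p$ embeds all these functionals on Jacobi diagrams into $\cK_n(\ZZ)^*$.

\begin{problem}
Describe the whole of $\cK(\ZZ)$, allowing spaces of Jacobi diagrams in the answer.
\end{problem}

Theorem~\ref{t:bialg} holds with any coefficients. The proof of Theorem~\ref{t:finite} works over any coefficient field that contains a primitive $p$-th root of unity, where $p$ is the characteristic of $\FF_q$. It does not apply to coefficients of characteristic $p$.

\begin{problem}
Compute $\cK(\FF_q)$ with coefficients in a field of characteristic $p$.
\end{problem}

\end{document}
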